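\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Deformation Classes of Positively Pinched Metrics]{On the Number of Deformation Classes of Uniformly Pinched Positively Curved Metrics}
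\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the metrics with a prescribed positive pinching on a closed simply connected manifold, up to diffeomorphism and deformation through positive scalar curvature. In even dimensions, or when $\pi_2$ is finite, this number is bounded in terms of the dimension and the pinching. We prove that it is unbounded in dimension seven, for every pinching constant below $1/37$. The examples are arbitrarily large families of mutually diffeomorphic Eschenburg spaces, of which computer searches had found pairs. Our families have $\exp(c\log R/\log\log R)$ members when $H^4$ has order at most $R$. Up to the value of $c$, this is optimal for Eschenburg spaces in a fixed cone of parameters.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed simply connected manifold and let $0<\delta\leq 1$. A Riemannian metric on $M$ is \emph{$\delta$-pinched} if its sectional curvature satisfies $\delta\leq\sec\leq 1$. Write $\mathfrak{M}(M)$ for the space of metrics of positive scalar curvature on $M$ modulo diffeomorphisms, and define
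$$ \CN_\delta(M):=\#\{\text{path components of }\mathfrak{M}(M)\text{ containing a $\delta$-pinched metric}\}. $$
Metrics in different components cannot be deformed into each other even if the pinching is given up along the way and only the sign of the sectional, Ricci or scalar curvature is kept. We want to know whether the pinching limits the number of such classes. For background on these moduli spaces, see Tuschmann \cite{Tu}.

For $\delta>1/4$, the theorem of Brendle--Schoen \cite{BS} gives $\CN_\delta(M)\leq1$. For general $\delta$, the injectivity radius is bounded below in terms of $\delta$ and $\dim M$ in two cases: when $\dim M$ is even, by Klingenberg \cite{Kl}, and when $\pi_2(M)$ is finite, by Fang--Rong \cite{FR} and Petrunin--Tuschmann \cite{PT}. In both cases, smoothing by the Ricci flow and Cheeger--Gromov compactness yield
\begin{equation}\label{uniform}
\CN_\delta(M)\leq C(\dim M,\delta).
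\end{equation}
In the remaining case the injectivity radius estimate fails. Ge--Jiang--Qian--Tuschmann \cite{GJQT} recently showed that it fails even on the fixed manifold $S^2\times S^3$ (see also arXiv:2612.27612). Collapse obstructs deformations that preserve the pinching \cite{PRT}, but it does not separate components of $\mathfrak M(M)$. So these results leave open whether \eqref{uniform} holds for all simply connected manifolds.

In the other direction, Kreck--Stolz \cite{KS91,KS93} used pairs of diffeomorphic Aloff--Wallach spaces, found by computer, to obtain $7$-manifolds with
$$ \CN_\delta(M)\geq 2 $$
for some $\delta>0$. For nonnegative curvature, their method gives infinitely many components on a single manifold; see Kapovitch--Petrunin--Tuschmann \cite{KPT}, Dessai--Klaus--Tuschmann \cite{DKT} and Goodman \cite{Go}. These results use infinite families with a fixed cohomology ring, which the classical positively curved examples do not provide.

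We work with the spaces of Eschenburg \cite{Es}. Let $\sigma_j$ be the elementary symmetric functions, let $k,l\in\Z^3$ satisfy $\sigma_1(k)=\sigma_1(l)$, and put $z^k=\diag(z^{k_1},z^{k_2},z^{k_3})$. The circle action $A\mapsto z^kAz^{-l}$ on $\SU(3)$ is free exactly when
\begin{equation}\label{free}
\gcd(k_{\rho(1)}-l_1,\,k_{\rho(2)}-l_2)=1\quad\text{for every permutation }\rho\in\mathfrak S_3 .
\end{equation}
We then call $(k,l)$ a \emph{free pair} and denote the quotient by $E_{k,l}$. This simply connected $7$-manifold has a metric of positive sectional curvature if
\begin{equation}\label{positive}
k_i\notin[\min_j l_j,\max_j l_j]\quad\text{for }i=1,2,3 .
\end{equation}
In that case $H^4(E_{k,l};\Z)$ is cyclic of order
$$ r:=\sigma_2(l)-\sigma_2(k)=\tfrac13\big(P(k)-P(l)\big),\qquad\text{where } P:=\sigma_1^2-3\sigma_2 . $$
Chinburg--Escher--Ziller \cite{CEZ} proved that each $r$ occurs for only finitely many spaces satisfying \eqref{positive}. Using the formulas of Kruggel \cite{Kr}, they found four diffeomorphic pairs with $r\leq 50000$. Later, Gonz\'alez-\'Alvaro--Zibrowius \cite{GZ} found six such spaces in one homotopy type, no two of which are diffeomorphic. To our knowledge, it was not known whether the number of these spaces in one diffeomorphism class is bounded.

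In this paper, we show that neither this number nor $\CN_\delta(M)$ is bounded.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $0<\delta<1/37$ and let $R$ be sufficiently large in terms of $\delta$. Then there is a closed simply connected $7$-manifold $M$ with $\pi_2(M)\cong\Z$, $|H^4(M;\Z)|\leq R$ and
$$ \CN_\delta(M)\geq\exp\Big(c\,\frac{\log R}{\log\log R}\Big). $$
\end{theorem}

In particular, \eqref{uniform} is false in general.

\begin{corollary}
For every $m$, some closed simply connected $7$-manifold carries $m$ metrics with $1/38\leq\sec\leq1$ that lie in $m$ different path components of each of the moduli spaces of positive sectional, Ricci and scalar curvature.
\end{corollary}

The growth rate in Theorem \ref{main} is the true one for the spaces we use. Adding an integer to all six parameters does not change the action, so we may assume $\sigma_1(k)\in\{0,1,2\}$. For $0<\lambda<1$, let $\CE_\lambda(R)$ be the set of such free pairs that satisfy \eqref{positive}, $P(l)\leq\lambda P(k)$ and $r\leq R$. Let $\CF_\lambda(R)$ be the largest number of pairs in $\CE_\lambda(R)$ with mutually diffeomorphic quotients.

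\begin{theorem}\label{order}
Let $0<\lambda<1$ and $R\to\infty$. Then
$$ \log\CF_\lambda(R)\asymp\frac{\log R}{\log\log R}. $$
\end{theorem}

\begin{remark}
As in \cite{KS93}, we combine a diffeomorphism classification with the rational invariant $s(M,g)$ of a metric. There are two new steps. The first is a family of parameters, built in the Eisenstein integers, on which the congruences for the linking form and the Pontryagin class hold identically. The second is an asymptotic formula for $s$ on this family. For Aloff--Wallach spaces $s$ is a polynomial in the parameters, whereas here it involves higher-dimensional Dedekind sums whose largest terms cancel.
\end{remark}

\begin{remark}
The constant $1/37$ is inherited from P\"uttmann's metric \cite{Pu} on an Aloff--Wallach space. By the finiteness result of \cite{CEZ}, our method cannot give a single manifold with $\CN_\delta(M)=\infty$.
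\end{remark}

Section \ref{heuristics} explains why large families are unexpected and how ours arise. Section \ref{prelim} contains the preliminary lemmas, and Section \ref{construction} constructs the parameters. We express $s$ through trigonometric sums in Section \ref{cobordism} and evaluate these in Section \ref{sums}. The upper bound of Theorem \ref{order} is proved in Section \ref{upper}, and the lower bounds of both theorems in Section \ref{lower}.

\section{Heuristics for Coincidences Among Eschenburg Spaces}\label{heuristics}

Nothing in this section is used in the proofs. The parameters range over a lattice of rank four and $r$ is quadratic in them, so about $r$ spaces have a given value of $r$. Diffeomorphic spaces must also share two residues modulo $r$, which describe the linking form and the Pontryagin class. If these were random, the number of $m$-tuples of diffeomorphic spaces in $\CE_\lambda(R)$, apart from those due to obvious symmetries, would be about
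$$ \sum_{r\leq R}\frac{r^m}{r^{2(m-1)}}=\sum_{r\leq R}r^{2-m}. $$
This predicts many pairs, very few triples, and finitely many quadruples. Large families can therefore be expected only on a thin set of parameters.

Suppose that $\sigma_1(k)=\sigma_1(l)=0$ and regard $k$ and $l$ as Eisenstein integers, so that $r=|k|^2-|l|^2$. If we fix $l$ and let $k$ run through the elements of one norm, then $r$ and the Pontryagin class stay fixed. It remains to fix $\sigma_3(k)$ modulo $r$. We take
$$ k=2|\tau|^2\kappa,\qquad l=\beta\tau^2,\qquad\text{so that}\qquad r=|\tau|^4\big(|2\kappa|^2-|\beta|^2\big). $$
Now $\sigma_3(k)$ is a multiple of $|\tau|^6$. It vanishes modulo $r$ as soon as $|2\kappa|^2-|\beta|^2$ divides $|\tau|^2$. This is one condition on $\tau$, however many $\kappa$ there are. The same condition makes the action free, provided no rational prime divides $l$.

\section{Preliminary Results and Notation}\label{prelim}

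We fix $0<\delta<1/37$. Implied constants may depend on $\delta$, and in Section \ref{upper} on $\lambda$. The letter $q$ denotes a rational prime, and $\|\theta\|$ is the distance from a real number $\theta$ to $\Z$.

Let $\omega=e^{2\pi i/3}$ and $\sqrt{-3}=1+2\omega$. We identify $\Z[\omega]$ with the integer triples of sum zero by
\begin{equation}\label{identify}
z=A+B\omega\ \longleftrightarrow\ (z_1,z_2,z_3)=(B,\,A-B,\,-A).
\end{equation}
Then $\sigma_2(z)=-|z|^2$, and $\sqrt{-3}$ corresponds to $(2,-1,-1)$. For $\rho\in\mathfrak S_3$ let $z^\rho$ correspond to $(z_{\rho(1)},z_{\rho(2)},z_{\rho(3)})$. The even permutations give the elements $\omega^jz$, and the odd ones give $-\omega^j\bar z$. We put
$$ \Delta(z):=(z_1-z_2)(z_2-z_3)(z_3-z_1). $$
The \emph{content} of $z$ is $\gcd(A,B)$, and $z$ is \emph{primitive} if its content is $1$. Equivalently, up to a unit, $z$ is a product of split primes, no two conjugate, and at most one factor $\sqrt{-3}$. For primitive $z$ we have $\Z[\omega]/(z)\cong\Z/|z|^2\Z$.

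We first recall the topology of a space $E_{k,l}$ with $r>0$; see \cite{Kr} and \cite[Sections 1--2]{CEZ}. It is spin, $H^3=0$, $H^2\cong\Z$ has a generator $u$, and $u^2$ generates $H^4\cong\Z/r\Z$. Moreover,
\begin{equation}\label{invariants}
p_1=2P(k)u^2,\qquad \lk(u^2,u^2)=\frac{(\sigma_3(k)-\sigma_3(l))^{-1}}{r}\in\Q/\Z,
\end{equation}
where the inverse is taken modulo $r$.

\begin{lemma}\label{finite}
The spaces $E_{k,l}$ with given values of $r>0$, of $P(k)\bmod r$ and of $\sigma_3(k)-\sigma_3(l)\bmod r$ fall into at most $896\cdot48\cdot12$ diffeomorphism classes.
\end{lemma}
\begin{proof}
By \cite[Theorem 3.1]{KS91}, simply connected spin $7$-manifolds with this cohomology ring are classified by $r$ and three invariants $s_1,s_2,s_3\in\Q/\Z$. Up to a sign convention, these are the characteristic numbers
$$ \frac{p_1^2-4\sign}{896},\qquad \frac{u^2p_1-2u^4}{48},\qquad \frac{u^2p_1-8u^4}{12} $$
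of a spin coboundary over which $u$ extends. Modulo $1$, the product of two classes of degree four on the coboundary is determined by the linking number of their restrictions. Hence \eqref{invariants} determines $896s_1$, $48s_2$ and $12s_3$.
\end{proof}

Next, let $d$ be an odd integer of either sign, and let $\mathbf a=(a_1,\dots,a_4)$ consist of integers prime to $d$ with even sum. Let $L(d;\mathbf a)$ be the quotient of $S^7\subset\C^4$ by the group of $|d|$-th roots of unity acting with weights $\mathbf a$, oriented by $\sgn d$ times the standard orientation. Define
$$ T(d;\mathbf a):=\frac1d\sum_{m=1}^{|d|-1}\bigg(\prod_{j=1}^4\cot\frac{\pi ma_j}{d}+14\prod_{j=1}^4\csc\frac{\pi ma_j}{d}\bigg). $$
We need the following properties of the Kreck--Stolz invariant \cite[Section 2]{KS93}.

\begin{theorem}[Kreck--Stolz]\label{KS}
Let $M$ be a closed spin $7$-manifold with $H^4(M;\Q)=0$, and let $g$ have positive scalar curvature. There is an invariant $s(M,g)\in\Q$, additive under disjoint union and odd under reversal of orientation, with the following properties.
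\begin{enumerate}[(a)]
\item It is constant along paths of positive scalar curvature metrics. If $M$ is simply connected, then $|s|$ is constant on each path component of $\mathfrak M(M)$.
\item If $(M,g)$ bounds a spin manifold $X$ of positive scalar curvature whose metric is a product near the boundary, then $s(M,g)=(4\sign X-p_1^2[X])/896$.
\item For the round metric, $s(L(d;\mathbf a))=\pm T(d;\mathbf a)/224$, with a sign independent of $d$ and $\mathbf a$.
\end{enumerate}
\end{theorem}

Part (c) follows from the definition of $s$. The Pontryagin forms of a round metric vanish, so $s=-\frac12\eta_{\rm Dirac}-\frac1{224}\eta_{\rm sign}$, and these eta invariants are given by the fixed point formulas of \cite{APS,Do}. The same expression appears in \cite[Section 2]{CEZ}.

Let $g_{k,l}$ be the metric on $E_{k,l}$ induced by a fixed bi-invariant metric on $\SU(3)$, and put $v_0=(2,-1,-1;0,0,0)$. The continuity argument in the next lemma goes back to Eschenburg \cite{Es}; see also Dickinson \cite{Di}.

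\begin{lemma}\label{pinching}
There is $0<\varepsilon<1/10$ with the following property. Let $(k,l)$ be a free pair with $\sigma_1(k)=0$, some real multiple of which is within Euclidean distance $\varepsilon$ of $v_0$. Then $g_{k,l}$ is joined to a $\delta$-pinched metric by a path of metrics of positive scalar curvature.
\end{lemma}
\begin{proof}
Let $E$ be the homogeneous space with parameters $v_0$, and let $\mathbb T\subset\SU(3)$ be the diagonal torus. By \cite{Pu}, $E$ has a $1/37$-pinched metric invariant under $\SU(3)$ on the right and under $\mathrm U(2)\supset\mathbb T$ on the left. Its Cheeger deformations along the transitive action of $\SU(3)$, suitably rescaled, form a compact path ending at the metric induced by the bi-invariant one (compare \cite{ST}). Every metric on this path has the same symmetries and has $\sec\geq0$. It is homogeneous and not flat, so its scalar curvature is positive.

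Lift this path to a path of right-invariant, left $\mathbb T$-invariant metrics on $\SU(3)$, keeping the length of the circle and its orthogonal complement as in the bi-invariant metric. Each $v$ near $v_0$ in the Lie algebra of $\mathbb T\times\mathbb T$ defines a nowhere vanishing Killing field $V$. By O'Neill's formula, the curvature of the local quotient on orthonormal vectors $Y,Z\perp V$ is
$$ \sec(Y,Z)+3\langle\nabla_YV,Z\rangle^2/|V|^2 . $$
This is continuous in all the data and unchanged when $v$ is rescaled. By compactness, for $v$ close to $v_0$ the scalar curvature of the quotient is positive along the whole path, and the first metric is $\delta$-pinched after scaling.
\end{proof}

Finally, for coprime nonzero integers $b,d$, we define the Dedekind--Apostol sum
$$ \Psi(b,d):=\frac{90}{\pi^3}\,d^2\sum_{\substack{m\geq1\\ d\nmid m}}\frac{\cot(\pi mb/d)}{m^3}. $$
It is odd in each variable and depends only on $b$ modulo $d$. Its reciprocity law is due to Apostol \cite{Ap}. We include the short proof to fix the normalization.

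\begin{lemma}\label{reciprocity}
For coprime nonzero integers $b,d$ we have
$$ \Psi(b,d)+\Psi(d,b)=\frac{b^4-5b^2d^2+d^4+3}{bd}. $$
\end{lemma}
\begin{proof}
The residues of $z^{-3}\cot(\pi bz)\cot(\pi dz)$ sum to zero. After multiplication by $45/\pi^2$, the non-integral poles contribute $\Psi(b,d)+\Psi(d,b)$, the nonzero integers contribute $-3/(bd)$, and the origin contributes $5bd-b^3/d-d^3/b$.
\end{proof}

We also need the size of $\Psi$ near a fraction with small denominator.

\begin{lemma}\label{near}
Let $b,d$ be coprime nonzero integers, and let $A\neq0$ and $B$ be integers with $Ab-Bd=J>0$. If $|d|\geq2J^2$ and $h=\gcd(A,B)$, then
$$ \Psi(b,d)=\frac{h^4d^3}{JA^3}+O(|A|d^2). $$
\end{lemma}
\begin{proof}
Put $Z=|d|/(2J)\geq1$ and $A_0=|A|/h$. In the series defining $\Psi$, the terms with $m>Z$ contribute $O(|d|Z^{-2})=O(1)$. For $m\leq Z$ we have
$$ \frac{mb}{d}=\frac{mB}{A}+\frac{mJ}{Ad},\qquad 0<\Big|\frac{mJ}{Ad}\Big|\leq\frac1{2|A|}. $$
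So $\cot(\pi mb/d)$ is $O(|A|)$ if $A_0\nmid m$, and is $Ad/(\pi mJ)+O(1)$ if $A_0\mid m$. Extending the sum of these main terms to all multiples of $A_0$ costs $O(|Ad|J^{-1}Z^{-3})=O(|A|)$. The series is therefore
$$ \frac{Ad}{\pi J}\cdot\frac{\pi^4}{90A_0^4}+O(|A|), $$
and the lemma follows.
\end{proof}

\section{Constructing the Parameters}\label{construction}

Let $\varepsilon$ be as in Lemma \ref{pinching} and put $\varepsilon_1=\varepsilon/100$. Let $\varpi=3+\omega$, a prime of norm $7$. Since $\varpi/\bar\varpi$ is not a root of unity, we can fix a positive power $\nu$ of $\varpi$ whose argument is within $\varepsilon_1$ of $\pi/2$. As $\Z[\omega]/(2)$ is the field with four elements, we can also fix $j$ such that
$$ \beta:=\omega^j\nu\sqrt{-3}\equiv\omega^2\pmod 2 . $$
Both $\nu$ and $\beta$ depend only on $\delta$.

Let $y$ be large. Let $N$ be the product of the primes $q\equiv1\pmod3$ with $7<q\leq y$, and let $n$ be their number. Thus $\log N\sim y/2$ and $n\sim y/(2\log y)$.

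We multiply the elements of norm $N$ by a common factor and then discard those with a local obstruction. This is a familiar device for sums of two squares; see for instance Sabuncu \cite{Sa}.

\begin{lemma}\label{kappas}
There are a prime $x\equiv1\pmod{42}$ with $y/5\leq\log x\leq C_1y$, where $C_1$ is absolute, an integer $\Gamma\geq1$, and a set $\CK\subset\Z[\omega]$ with $\#\CK\gg2^n$, such that every $\kappa\in\CK$ has the following properties.
\begin{enumerate}[(i)]
\item We have $|2\kappa|^2-|\beta|^2=r_0$, where $r_0:=|\nu|^2x^2$.
\item The argument of $\kappa$ or of $-\kappa$ is within $3\varepsilon_1$ of $\pi/2$.
\item The three factors of $\Delta(\kappa)$ are pairwise coprime and prime to $3$.
\item The content $h_\rho$ of $2\kappa^\rho-\beta$ divides $|\nu|^2$ for each $\rho\in\mathfrak S_3$, and $\sum_\rho\sgn(\rho)h_\rho^4=\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
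There are $6\cdot2^n$ elements $\gamma$ of norm $N$, and all are primitive. Keep $\gg2^n$ of them lying in one sector of angle $\varepsilon_1$, and let $\gamma_0$ be one of these. The conditions
$$ x\equiv\gamma_0-\sqrt{-3}\pmod{\gamma_0^2},\qquad x\equiv1\pmod{42} $$
define a reduced residue class of integers modulo $42N^2$. By Linnik's theorem \cite[Chapter 18]{IK}, it contains a prime $x$ bounded by an absolute power of the modulus. Put
$$ \mu=\frac{x+\sqrt{-3}}{2\gamma_0}\in\Z[\omega]. $$
Since $x^2+3=4N|\mu|^2\geq4N$, the prime $x$ has the stated size.

We have $2\mu\equiv1\pmod{\gamma_0}$, so $\mu$ is prime to $\gamma_0$. The element $\gamma_0\mu=(x+1)/2+\omega$ is primitive, so $\mu$ is primitive and prime to $\bar\gamma_0$. Also $x^2+3\equiv4\pmod{21}$. Hence $\nu$, $\mu$ and $\gamma$ are primitive, and their norms are pairwise coprime and prime to $3$. The elements
$$ \kappa=\pm\nu\mu\gamma=\pm\nu\cdot\frac{x+\sqrt{-3}}2\cdot\frac{\gamma}{\gamma_0} $$
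are therefore primitive and prime to $3$, and they satisfy (i) and (ii).

For (iii), note that $(\kappa_i-\kappa_j)^2\equiv|\kappa|^2\not\equiv0\pmod3$ for $i\neq j$. A prime dividing two of the differences would divide every $3\kappa_i$, which is now impossible.

For (iv), taking norms in $2\kappa^\rho\equiv\beta\pmod{h_\rho}$ gives $h_\rho\mid r_0$. Since $|2\kappa^\rho-\beta|\ll x$, only $O(1)$ of the $\gamma$ have $x\mid h_\rho$ for some sign and some $\rho$. We discard them, and then every $h_\rho$ divides $|\nu|^2$, a power of $7$.

Both $\kappa$ and $\beta$ are divisible by $\varpi$ and not by $\bar\varpi$. If $\rho$ is odd, then $\kappa^\rho$ is an associate of $\bar\kappa$, so $\varpi\nmid2\kappa^\rho-\beta$ and $h_\rho=1$. If $\rho$ is even, then $\varpi\mid2\kappa^\rho-\beta$. The six units represent all nonzero classes modulo $\bar\varpi$. We may therefore choose the sign of $\kappa$ so that $\bar\varpi\mid2\kappa^\rho-\beta$, and hence $7\mid h_\rho$, for one even $\rho$. With this choice,
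$$ 7^4-1\leq\sum_\rho\sgn(\rho)h_\rho^4\leq3|\nu|^8 . $$
Each $\kappa$ arises from at most two $\gamma$. We let $\Gamma$ be the most frequent value of this sum and $\CK$ the set on which it is attained.
\end{proof}

For an integer $t$ and $\kappa\in\CK$, we now define, using \eqref{identify},
\begin{equation}\label{family}
\tau=t+\omega,\qquad D=|\tau|^2=t^2-t+1,\qquad k=2D\kappa,\qquad l=\beta\tau^2,\qquad d_i=k_i-l_1 .
\end{equation}

\begin{lemma}\label{choice}
There are an even integer $t\in[x^{14},2x^{14}]$ and a subset $\CK'\subset\CK$ with $\#\CK'\gg2^n/y^4$ such that the following hold for $\kappa\in\CK'$.
\begin{enumerate}[(i)]
\item The pair $(k,l)$ is free and $r=D^2r_0$.
\item The quantities $P(k)$ and $\sigma_3(k)-\sigma_3(l)\bmod r$ do not depend on $\kappa$.
\item Each $d_i$ is prime to $2D\Delta(\kappa)$. In particular, the $d_i$ are odd and pairwise coprime.
\end{enumerate}
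\end{lemma}
\begin{proof}
Write $x=|\chi|^2$ with $\chi\in\Z[\omega]$. The element $\nu\chi^2$ is primitive of norm $r_0$, so the conditions $\nu\chi^2\mid\tau$ and $6\mid t$ define one class of $t$ modulo $6r_0$. Let $t$ lie in this class. Then $r_0\mid D$. Since $\tau$ is primitive and prime to $3$, the element $\sqrt{-3}\,\tau^3$ is primitive, and so is its divisor $l$.

We have $r=|k|^2-|l|^2=D^2r_0$. If \eqref{free} failed, some prime $q$ would divide $k^\rho-l$. Taking norms gives $q\mid r$, hence $q\mid D$. Then $q$ divides $k^\rho$ and so divides $l$, a contradiction. This proves (i). Part (ii) holds because $P(k)=12D^2|\kappa|^2$ and $\sigma_3(k)=8D^3\sigma_3(\kappa)\equiv0\pmod r$.

For (iii), note that $d_i\equiv-l_1\pmod{2D}$, and write $l=A+l_1\omega$. We have $l\equiv\omega\pmod2$, so $l_1$ is odd. A prime dividing $D$ divides $|l|^2=A^2-Al_1+l_1^2$, so it cannot divide $l_1$, by primitivity. Thus $\gcd(d_i,2D)=1$.

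It remains to treat the primes $q\mid\Delta(\kappa)$ with $q\nmid2r_0$, all of which are at least $5$. As polynomials in $t$,
$$ \sqrt{-3}\,d_i=2\sqrt{-3}\,\kappa_i(t+\omega)(t+\bar\omega)-\beta(t+\omega)^2+\bar\beta(t+\bar\omega)^2 . $$
At $t=-\bar\omega$ the right side equals $3\beta$, which is not divisible by $q$. So $d_i$ is a nonzero polynomial of degree at most two modulo $q$. Two of the three $d_i$ agree modulo $q$, so at most four classes of $t$ modulo $q$ are excluded.

These conditions are periodic modulo $|\Delta(\kappa)|\ll x^3$, while our progression has $\gg x^{12}$ terms in $[x^{14},2x^{14}]$. For each $\kappa$, the proportion of these $t$ that satisfy (iii) is therefore at least
$$ \frac12\prod_{5\leq q\leq|\Delta(\kappa)|}\Big(1-\frac4q\Big)\gg\frac1{y^4}, $$
by Mertens' theorem. By averaging, some $t$ works for $\gg\#\CK/y^4$ elements $\kappa$. The last assertion follows from $d_i-d_j=2D(\kappa_i-\kappa_j)$.
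\end{proof}

We fix this $t$ from now on. By Lemma \ref{kappas}(i) and (ii), for large $y$ the pairs \eqref{family} with $\kappa\in\CK'$ satisfy the hypothesis of Lemma \ref{pinching}, and
\begin{equation}\label{sizes}
|k_i|\asymp|d_i|\asymp xt^2,\qquad l_i\ll t^2,\qquad r\asymp x^2t^4\asymp x^{58}.
\end{equation}

\section{The Invariant $s$ and Lens Spaces}\label{cobordism}

Kruggel \cite{Kr} computed $s_1\in\Q/\Z$ from a cobordism between $E_{k,l}$ and three lens spaces. We need the rational number $s$, so we put a metric of positive scalar curvature on this cobordism. For the disc bundle step, compare \cite[Section 2]{Go}. With indices modulo $3$, set
$$ \mathbf a_i=(k_{i+1}-l_1,\ k_{i+2}-l_1,\ k_{i+1}-l_2,\ k_{i+2}-l_2). $$
For $\kappa\in\CK'$, these entries have even sum, and they are prime to $d_i$ by \eqref{free} and Lemma \ref{choice}(iii).

\begin{prop}\label{lens}
For $\kappa\in\CK'$ we have
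$$ |s(E_{k,l},g_{k,l})|=\frac1{224}\bigg|\sum_{i=1}^3T(d_i;\mathbf a_i)\bigg|+O(1). $$
\end{prop}
\begin{proof}
\emph{The cobordism.} Let
$$ W=\{(\mathbf v,\mathbf w)\in\C^3\times\C^3:\ |\mathbf v|=1,\ \mathbf w\perp\mathbf v,\ |\mathbf w|\leq1\}, $$
and let the circle act with weights $k_j-l_1$ on $\mathbf v$ and $k_j-l_2$ on $\mathbf w$. Taking the first two columns identifies $\SU(3)$ equivariantly with $\partial W$. Hence the action is free where $\mathbf w\neq0$. As the $d_i$ are pairwise coprime, it is also free where $\mathbf w=0$, except when $\mathbf v$ lies on a coordinate axis. On the $i$-th axis the isotropy group has order $|d_i|$ and acts on the normal space with weights $\mathbf a_i$.

Orient $W$ by the direction of scalar rotation of $\mathbf v$, followed by the complex orientation of $\mathbf v^\perp\oplus\mathbf v^\perp$. On the $i$-th axis the action field is $d_i$ times this first direction. Removing small neighbourhoods of the three corresponding points from the orbifold $W/S^1$ therefore gives an oriented manifold $X$ with
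$$ \partial X=\pm E_{k,l}\ \sqcup\ \bigsqcup_{i=1}^3\big(-L(d_i;\mathbf a_i)\big). $$

\emph{Characteristic numbers.} Let $\mathcal L$ be the line bundle associated with the circle action, with Chern class $u$. The equations defining $W$ show that $TX$ is stably equivalent to
$$ \sum_j\mathcal L^{k_j-l_1}+\sum_j\mathcal L^{k_j-l_2}-\mathcal L^{l_1-l_2}. $$
The first Chern class of this virtual bundle is $(-4l_1-2l_2)u$, so $X$ is spin. Each boundary component has a unique spin structure, because the $d_i$ are odd. Also $p_1(X)=Qu^2$ with $Q\ll x^2t^4$, by \eqref{sizes}.

The orbifold $W/S^1$ is a disc bundle over $S^5/S^1$. The base has the rational cohomology of $\C P^2$, and $u^2$ has integral $\pm1/(d_1d_2d_3)$ over it. The Euler class of the bundle is the second Chern class of $\sum_j\mathcal L^{k_j-l_2}-\mathcal L^{l_1-l_2}$, which is $-ru^2$. Removing the three points does not change the rational intersection form. Hence
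\begin{equation}\label{numbers}
|\sign X|\leq1,\qquad p_1^2[X]=\pm\frac{Q^2}{rd_1d_2d_3}=O(1),
\end{equation}
in agreement with \cite[Section 2]{CEZ}.

\emph{The metric.} Let $B^4$ be the unit ball in $\{0\}\times\C^2$, and let $\SU(2)\subset\SU(3)$ be the stabilizer of the first basis vector $\mathbf e_1$. The map $(A,\mathbf b)\mapsto(A\mathbf e_1,A\mathbf b)$ identifies $W$ with $\SU(3)\times_{\SU(2)}B^4$. The circle action lifts to
$$ (A,\mathbf b)\mapsto(z^kAz^{-l},\ z^{-l_2}z^l\mathbf b), $$
which normalizes the action of $\SU(2)$. Give $\SU(3)$ the bi-invariant metric. Give $B^4$ a rotationally symmetric metric with $\sec\geq0$ that is a round cylinder near the boundary. Then $W/S^1$ is the quotient of a nonnegatively curved product by a four-dimensional group of isometries.

Each horizontal space contains a subspace of dimension at least four tangent to $\SU(3)$. Since $\SU(3)$ has rank two, this subspace contains two non-commuting vectors, which span a plane of positive curvature. By O'Neill's formula, $W/S^1$ has $\sec\geq0$ and positive scalar curvature. The same argument applies to the quotient of $\SU(3)\times S^3$ for every radius of $S^3$, and to $g_{k,l}$, which is the limit as the radius tends to infinity. So the boundary metric is joined to $g_{k,l}$ through positive scalar curvature.

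At each of the three removed points, apply the construction of Gromov--Lawson \cite{GL} in an orbifold chart. It opens the point into a cylindrical end using only the distance from that point, and then deforms the metric of a small geodesic sphere linearly to the round one. Both steps commute with the isotropy group. We obtain a metric of positive scalar curvature on $X$ that is a product near the boundary and round on the lens spaces. The proposition now follows from Theorem \ref{KS} and \eqref{numbers}.
\end{proof}

\section{The Trigonometric Sums}\label{sums}

Fix $\kappa\in\CK'$ and write $\Delta=\Delta(\kappa)$. For $\rho\in\mathfrak S_3$, put $d_\rho=d_{\rho(1)}$ and define $b_\rho$ by
$$ 2Db_\rho\equiv k_{\rho(2)}-l_2\pmod{d_\rho}. $$
This is possible by Lemma \ref{choice}(iii), and $b_\rho$ is prime to $d_\rho$ by \eqref{free}. We first reduce the sums $T$ to the sums $\Psi$.

\begin{lemma}\label{reduction}
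We have
$$ \sum_{i=1}^3T(d_i;\mathbf a_i)=\frac1{3\Delta}\sum_{\rho\in\mathfrak S_3}\sgn(\rho)\Psi(b_\rho,d_\rho)+O(x^5t^2). $$
\end{lemma}
\begin{proof}
Fix $i$ and put $d=d_i$. Let $b$ and $b'$ be the values of $b_\rho$ for the even and the odd permutation with $\rho(1)=i$, respectively. We will use that
\begin{equation}\label{CS}
\frac1{|d|}\sum_{m=1}^{|d|-1}\frac1{\|ma/d\|\,\|ma'/d\|}\ll|d|
\end{equation}
for $a,a'$ prime to $d$, by the Cauchy--Schwarz inequality.

The four angles $\phi_1,\dots,\phi_4$ in a summand of $T(d;\mathbf a_i)$ satisfy $\phi_1-\phi_2=\phi_3-\phi_4$, and this difference is not a multiple of $\pi$, by Lemma \ref{choice}(iii). Hence
\begin{align*}
\cot\phi_3\cot\phi_4&=\cot(\phi_1-\phi_2)(\cot\phi_4-\cot\phi_3)-1,\\
\csc\phi_3\csc\phi_4&=\csc(\phi_1-\phi_2)(\cot\phi_4-\cot\phi_3).
\end{align*}
The summand is therefore $H(\phi_1,\phi_2)(\cot\phi_4-\cot\phi_3)-\cot\phi_1\cot\phi_2$, where
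$$ H(\phi_1,\phi_2)=\frac{\cos\phi_1\cos\phi_2\cos(\phi_1-\phi_2)+14}{\sin\phi_1\sin\phi_2\sin(\phi_1-\phi_2)} $$
has period $\pi$ in each variable. Put $\alpha_1=\kappa_{i+1}-\kappa_i$, $\alpha_2=\kappa_{i+2}-\kappa_i$ and $\alpha_3=\alpha_1-\alpha_2$. Then $\alpha_1\alpha_2\alpha_3=-\Delta$ and $\mathbf a_i\equiv2D(\alpha_1,\alpha_2,b,b')\pmod d$. Let $G(\theta)=H(\pi\alpha_1\theta,\pi\alpha_2\theta)$. Replacing $2Dm$ by $m$ and using \eqref{CS}, we get
\begin{equation}\label{withG}
T(d;\mathbf a_i)=\frac1d\sum_{m=1}^{|d|-1}G\Big(\frac md\Big)\Big(\cot\frac{\pi mb'}d-\cot\frac{\pi mb}d\Big)+O(|d|).
\end{equation}

We claim that
\begin{equation}\label{pole}
G(\theta)=-\frac{15}{\pi^3\Delta}\sum_{j\in\Z}\frac1{(\theta+j)^3}+O\bigg(x^4\sum_{j=1}^3\frac1{\|\alpha_j\theta\|}\bigg).
\end{equation}
We may assume $|\theta|\leq1/2$. Let $Y=\max_j|\alpha_j|\ll x$. If $|\theta|\leq1/(4Y)$, Taylor's formula gives
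$$ G(\theta)=-\frac{15}{\pi^3\Delta\theta^3}\big(1+O(Y^2\theta^2)\big), $$
and \eqref{pole} follows. Suppose instead that $|\theta|>1/(4Y)$. The $\alpha_j$ are pairwise coprime, so B\'ezout's identity gives $|\theta|\leq Y(\|\alpha_j\theta\|+\|\alpha_{j'}\theta\|)$ for $j\neq j'$. Thus at most one of the $\|\alpha_j\theta\|$ is below $1/(8Y^2)$. Both $G(\theta)$ and the series are then absorbed by the error term, which proves the claim.

Insert \eqref{pole} into \eqref{withG} and bound the error by \eqref{CS}. The main term unfolds to a sum over all integers $m$ not divisible by $d$, and we obtain
$$ T(d;\mathbf a_i)=\frac{\Psi(b,d)-\Psi(b',d)}{3\Delta}+O(x^4|d|). $$
Summing over $i$ and using \eqref{sizes} completes the proof.
\end{proof}

For fixed $\kappa$, each $\Psi(b_\rho,d_\rho)$ grows like $t^5$. The next lemma shows that the alternating sum only grows like $t^3$. Its leading coefficient is the reason for condition (iv) in Lemma \ref{kappas}.

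\begin{lemma}\label{alternating}
We have
$$ \sum_{\rho\in\mathfrak S_3}\sgn(\rho)\Psi(b_\rho,d_\rho)=\frac{\Gamma t^3}{8r_0}+O(x^3t^2). $$
\end{lemma}
\begin{proof}
Fix $\rho$ and write $d=d_\rho$ and $\zeta=2\kappa^\rho$. By \eqref{family},
$$ k^\rho-l=\tau\xi,\qquad\text{where }\xi=\zeta\bar\tau-\beta\tau . $$
Since $t$ is even, $\xi\equiv\beta\omega\equiv1\pmod2$. So we can write $\xi=e+2f\omega$ with integers $e,f\ll xt$ and $e$ odd. Reading off the first two coordinates of $\tau\xi$ gives
\begin{equation}\label{coordinates}
d=2(t-1)f+e,\qquad k_{\rho(2)}-l_2=(t-1)d-2Df .
\end{equation}
Thus $b_\rho\equiv-f\pmod d$ and $\gcd(e,f)=\gcd(d,f)=1$.

Next, write $\xi=t\xi_1+\xi_0$, where
$$ \xi_1=\zeta-\beta=B+A\omega,\qquad \xi_0=\zeta\bar\omega-\beta\omega . $$
The integers $A,B$ are $O(x)$, and $A$ is odd because $\xi_1\equiv\omega^2\pmod2$. Hence $\gcd(A,2B)=h_\rho$, and
\begin{equation}\label{fsize}
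2f=At+O(x),\qquad |f|\geq t/4 .
\end{equation}
The coefficient of $\omega$ in $\bar\xi_1\xi$ is $2Bf-Ae$. On the other hand, $\bar\xi_1\xi$ differs from $|\zeta|^2\bar\omega+|\beta|^2\omega$ by a real number, so this coefficient is $|\beta|^2-|\zeta|^2$. Therefore
$$ Ae-2Bf=r_0 . $$
Since $|f|\geq2r_0^2$ for large $y$, Lemma \ref{near} and \eqref{fsize} give
\begin{equation}\label{cubic}
\Psi(e,f)=\frac{h_\rho^4f^3}{r_0A^3}+O(x^3t^2)=\frac{h_\rho^4t^3}{8r_0}+O(x^3t^2).
\end{equation}

By \eqref{coordinates} we have $\Psi(b_\rho,d)=-\Psi(f,d)$ and $\Psi(d,f)=\Psi(e,f)$. Lemma \ref{reciprocity} now gives
\begin{align*}
\Psi(e,f)-\Psi(b_\rho,d)&=\frac{d^3-e^3}{f}-5df+\frac{e^3}f+\frac{f^3}d+\frac3{df}\\
&=2(t-1)(d^2+de+e^2)-5df+O(x^3t^2),
\end{align*}
where we used \eqref{sizes} and \eqref{fsize}. The numbers $d,e,f$ are affine functions of $(\kappa_{\rho(1)},\kappa_{\rho(2)},\kappa_{\rho(3)})$ whose coefficients do not depend on $\rho$. So the explicit part of the last line is a polynomial of degree at most two in these three variables. Its alternating sum over $\mathfrak S_3$ vanishes, because a nonzero alternating polynomial in three variables has degree at least three. The lemma follows from \eqref{cubic} and Lemma \ref{kappas}(iv).
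\end{proof}

Combining Proposition \ref{lens} with Lemmas \ref{reduction} and \ref{alternating}, we obtain for every $\kappa\in\CK'$
\begin{equation}\label{asymptotic}
|s(E_{k,l},g_{k,l})|=\frac{\Gamma\,t^3}{5376\,r_0\,|\Delta(\kappa)|}+O(x^5t^2).
\end{equation}

\section{Upper Bound}\label{upper}

Consider the pairs in $\CE_\lambda(R)$ whose quotient is diffeomorphic to a given manifold. The class $u^2$ does not depend on the choice of the generator $u$. So by \eqref{invariants}, the manifold determines $r$ and the residue of $2P(k)$ modulo $r$. Since
$$ 0\leq(1-\lambda)P(k)\leq P(k)-P(l)=3r, $$
there are $O(1)$ possibilities for $(P(k),P(l))$, and both entries are $O(R)$.

We have $P(k)=|k_1+k_2\omega+k_3\omega^2|^2$, and $k$ is determined by this Eisenstein integer together with $\sigma_1(k)\in\{0,1,2\}$. The same holds for $l$. The number of Eisenstein integers of norm $m\geq1$ is at most six times the number of divisors of $m$. The divisor bound therefore gives
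$$ \CF_\lambda(R)\leq\exp\Big(O\Big(\frac{\log R}{\log\log R}\Big)\Big), $$
which is the upper bound in Theorem \ref{order}.

\section{Lower Bound}\label{lower}

Let $R$ be large and take $y=(\log R)/(60C_1)$. By \eqref{sizes} and Lemma \ref{kappas}, the spaces $E_{k,l}$ with $\kappa\in\CK'$ have $r\leq R$. By Lemmas \ref{choice} and \ref{finite}, $\gg2^n/y^4$ of them are diffeomorphic to a single manifold $M$. This manifold is simply connected and has $\pi_2(M)\cong\Z$.

All $\kappa\in\CK'$ have the same value of $\sigma_2(\kappa)$, and
$$ \Delta(\kappa)^2=-4\sigma_2(\kappa)^3-27\sigma_3(\kappa)^2 . $$
So $|\Delta(\kappa)|$ determines $\sigma_3(\kappa)$ up to sign, and it takes each value at most twelve times. Hence there is a set $\CK''\subset\CK'$ with $\#\CK''\gg2^n/y^4$ such that all its spaces are diffeomorphic to $M$ and the integers $|\Delta(\kappa)|$ are distinct.

Since $\Delta(\kappa)\ll x^3$, $r_0\ll x^2$ and $\Gamma\geq1$, the main terms in \eqref{asymptotic} for two different elements of $\CK''$ differ by
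$$ \gg\frac{t^3}{x^8}\geq x^6t^2 . $$
For large $R$ this exceeds the error terms. Thus the numbers $|s(E_{k,l},g_{k,l})|$ with $\kappa\in\CK''$ are distinct. By Theorem \ref{KS}(a), the metrics $g_{k,l}$, pulled back to $M$, lie in different path components of $\mathfrak M(M)$. By Lemma \ref{pinching}, each of these components contains a $\delta$-pinched metric. Since $n\sim y/(2\log y)$, we conclude that
$$ \CN_\delta(M)\geq\#\CK''\geq\exp\Big(c\,\frac{\log R}{\log\log R}\Big) $$
for an absolute $c>0$, once $R$ is large in terms of $\delta$. This proves Theorem \ref{main}.

Finally, take $\delta=1/38$. By \eqref{sizes}, for $R$ large in terms of $\lambda$ the pairs with $\kappa\in\CK''$ satisfy \eqref{positive} and $P(l)\leq\lambda P(k)$. They therefore belong to $\CE_\lambda(R)$, so $\CF_\lambda(R)\geq\#\CK''$. Together with Section \ref{upper}, this proves Theorem \ref{order}. \qed

\end{document}
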